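\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Kato's criterion for the compressible Navier-Stokes system in a bounded domain}
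\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inviscid limit of the compressible Navier-Stokes system with the no-slip condition and the pressure $\rho^\gamma$, $\gamma>\frac32$, in a bounded domain of $\R^3$. Sueur proved convergence to a smooth Euler flow when three integrals over a layer of width proportional to the viscosity tend to zero: the dissipation, and two integrals weighted by the density.

We show that convergence in the energy space is equivalent to the vanishing of the dissipation alone, as in Kato's theorem for incompressible fluids. For $\gamma\geq3$ this holds for all finite energy weak solutions. For $\frac32<\gamma<3$ it holds for those which have no convective flux of momentum through the wall. This qualitative property involves no uniformity in the viscosity, and it holds as soon as one of Sueur's two weighted integrals is finite.

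For the solutions given by the usual existence proof, this property is not needed for any $\gamma>\frac32$, provided that the dissipation is measured along the approximating sequence.

The proof uses a corrector adapted to the viscous solution and a local bound on the kinetic energy, which comes from the positivity of the momentum flux.
\end{abstract}

\section{Introduction}

This paper is about the vanishing viscosity limit for a compressible fluid which adheres to the wall of its container. The Euler system retains only the normal part of the no-slip condition, so a boundary layer forms. For a homogeneous incompressible fluid with viscosity $\eps$, Kato \cite{Kato} showed that the viscous solutions converge to a smooth Euler flow in the energy space if and only if the energy dissipated within a distance $c\eps$ of the wall tends to zero.

\medskip

The first compressible version is due to Sueur \cite{Sueur}. Let $d$ be the distance to the boundary, $n$ the normal and $\Gamma_h=\{d<h\}$. He proved convergence under the condition
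\begin{equation}\label{SueurCond}
\eps\int_0^T\!\!\int_{\Gamma_{c\eps}}\Big(\frac{\rho|u|^2}{d^2}+\frac{\rho^2(u\cdot n)^2}{d^2}+|\nabla u|^2\Big)\,dx\,dt\longrightarrow0 .
\end{equation}
Bardos and Nguyen \cite{BN} gave a variant which keeps the first weighted term, and a criterion on the wall stress. Wang and Zhu \cite{WZ} obtained sufficient conditions involving a single component of the velocity in a thicker layer. Kato-type conditions have also been given for density dependent viscosities \cite{BC} and for a fluid surrounding a rigid body \cite{BNR}, in the latter case again with a weighted term.

If the density is bounded uniformly in $\eps$, Hardy's inequality removes the weighted terms, as noted in \cite{BN}. Such a bound is available for inhomogeneous incompressible fluids, for which Schr\"oder and Wiedemann \cite{SW} proved Kato's equivalence. For compressible fluids no such bound is known and, to our knowledge, the equivalence has not been obtained without it.

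\medskip

Our first result is Kato's equivalence with no uniform bound on the density. It covers every finite energy weak solution when $\gamma\geq3$. When $\frac32<\gamma<3$ we have to exclude a possible pathology of weak solutions at fixed viscosity, namely a nonzero convective flux through the wall. Our second result removes this restriction for the solutions constructed in \cite{FNP}, at the price of counting the dissipation lost in the construction.

\medskip

Let us describe the method. As in \cite{Sueur,BN}, the relative energy inequality of Feireisl, Jin and Novotn\'y \cite{FJN} reduces the question to an estimate of the tangential force on the wall. With a corrector of fixed width $c\eps$, this estimate contains the term $\eps^{-1}\iint_{\Gamma_{c\eps}}\rho|u|\,|u\cdot n|$, which Hardy's inequality does not control where $\rho$ is large. We therefore multiply the corrector by $e^{-G}$, where $G$ is a local average of the pressure and of the dissipation. Working at a variable distance from the wall is in the spirit of the Calder\'on-Zygmund decomposition of Vasseur and Yang \cite{VY} in the incompressible case. Two facts make this choice work.

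First, where $G$ is bounded, the kinetic energy is controlled by the dissipation, although the density may concentrate at small scales. To prove this we use that the time integral of $\rho u\otimes u+p\Id$ is a nonnegative tensor with a controlled divergence. We need a potential estimate familiar from the steady theory \cite{FGS,PS}, and a quadratic estimate inspired by Serre's compensated integrability \cite{Serre1,Serre2}. Serre's idea has recently been adapted to viscous flows, for the existence problem, by Hong, Peng and Zhu \cite{HPZ}.

Second, the region where $G$ is large is small. Indeed the momentum equation forces $G$ to increase with $d$, up to errors controlled by the dissipation. Hence $G$ can be used in a normal test function for which the pressure term has a sign.

\subsection{The compressible Navier-Stokes system}

Let $\Omega\subset\R^3$ be a smooth bounded domain and $T>0$. We consider
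\begin{gather}
\partial_t\rho+\div(\rho u)=0,\qquad
\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p=\eps\div\bS(\nabla u),\qquad u|_{\partial\Omega}=0,\label{NS}\\
p=\rho^\gamma,\qquad \bS(\nabla u)=\mu\Big(\nabla u+(\nabla u)^T-\frac23(\div u)\Id\Big)+\eta(\div u)\Id,\notag
\end{gather}
with $\gamma>\frac32$, $\mu>0$ and $\eta\geq0$. The energy is
\[
E(t)=\int_\Omega\Big(\frac12\rho|u|^2+H(\rho)\Big)(t)\,dx,\qquad H(\rho)=\frac{\rho^\gamma}{\gamma-1}.
\]
For $\phi\in C^1([0,T]\times\overline\Omega;\R^3)$ and $\tau\in[0,T]$ we set
\begin{equation}\label{defM}
\M_\tau(\phi)=\Big[\int_\Omega\rho u\cdot\phi\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\Big(\rho u\cdot\partial_t\phi+\big(\rho u\otimes u+p\Id-\eps\bS(\nabla u)\big):\nabla\phi\Big).
\end{equation}
For a smooth solution this is the force exerted by the wall, tested against $\phi$.

\begin{Definition}\label{Wsol}
A pair $(\rho,u)$ is a finite energy weak solution of \eqref{NS} if
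\begin{enumerate}
\item $\rho\geq0$, $\rho\in C_w([0,T];L^\gamma)$, $\rho u\in C_w([0,T];L^{\frac{2\gamma}{\gamma+1}})$, $u\in L^2(0,T;H^1_0)$ and $\rho|u|^2\in L^\infty(0,T;L^1)$;
\item $\big[\int_\Omega\rho\psi\big]_0^\tau=\int_0^\tau\int_\Omega\rho(\partial_t\psi+u\cdot\nabla\psi)$ for all $\tau$ and all $\psi\in C^1([0,T]\times\overline\Omega)$;
\item $\M_\tau(\phi)=0$ for all $\tau$ and all $\phi\in C^1_c([0,T]\times\Omega;\R^3)$;
\item $E(\tau)+\eps\int_0^\tau\int_\Omega\bS(\nabla u):\nabla u\leq E(0)$ for almost every $\tau$.
\end{enumerate}
\end{Definition}

Such solutions exist for all initial data of finite energy \cite{Lions,FNP,NS}. At a given time, $\rho|u|^2$ stands for $|\rho u|^2/\rho$. The energy is then a convex function of $(\rho,\rho u)$, so the energy inequality extends to every $\tau\in[0,T]$ by lower semicontinuity. Since $\int_\Omega\bS(\nabla u):\nabla u\geq\mu\int_\Omega|\nabla u|^2$ on $H^1_0$, we have
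\begin{equation}\label{diss}
\mu\,\eps\int_0^T\!\!\int_\Omega|\nabla u|^2\leq E(0)-E(T).
\end{equation}

We fix a solution $(\rho^E,u^E)\in C^1([0,T]\times\overline\Omega)$ of the Euler system, that is, of the two equations in \eqref{NS} with $\eps=0$, such that $\rho^E>0$ and $u^E\cdot n=0$ on $\partial\Omega$. See \cite{Schochet} for local existence. The relative energy is
\[
\E(t)=\int_\Omega\Big(\frac12\rho|u-u^E|^2+H(\rho|\rho^E)\Big)(t)\,dx,\qquad H(\rho|r)=H(\rho)-H(r)-H'(r)(\rho-r).
\]
The quantity $H(\rho|\rho^E)$ is comparable to $|\rho-\rho^E|^2$ where $|\rho-\rho^E|\leq1$, and to $|\rho-\rho^E|^\gamma$ elsewhere. Hence, for a family $(\rho,u)=(\rho^\eps,u^\eps)$, the convergence
\begin{equation}\label{cv}
\sup_{t\in[0,T]}\Big(\|\rho-\rho^E\|_{L^\gamma(\Omega)}+\int_\Omega\rho|u-u^E|^2\Big)\longrightarrow0\quad\text{as }\eps\to0
\end{equation}
is equivalent to $\sup_t\E(t)\to0$.

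\subsection{Kato's criterion}

We extend $n$ to a smooth field on $\overline\Omega$, equal to $-\nabla d$ near $\partial\Omega$. Given $c>0$, we set
\[
D_\eps=\eps\int_0^T\!\!\int_{\Gamma_{c\eps}}|\nabla u|^2,\qquad
\F_\eps=\liminf_{h\to0}\frac1h\int_0^T\!\!\int_{\Gamma_h}\rho|u|\,|u\cdot n| .
\]
The limit in $\F_\eps$ is taken at fixed $\eps$. Thus $\F_\eps$ measures the convective flux on the wall itself, where $u$ vanishes. We shall often use Hardy's inequality $\int_{\Gamma_h}|u|^2/d^2\leq C\int_{\Gamma_h}|\nabla u|^2$, which holds for $u\in H_0^1(\Omega)$ uniformly in small $h$.

\begin{Lemma}\label{flux}
We have $\F_\eps=0$ in each of the following cases:
\begin{enumerate}
\item $\rho\in L^\infty(0,T;L^3(\Omega))$, which is automatic if $\gamma\geq3$;
\item $\rho|u|^2/d\in L^1((0,T)\times\Gamma_h)$ for some $h>0$;
\item $\rho\,u\cdot n\in L^2((0,T)\times\Gamma_h)$ for some $h>0$.
\end{enumerate}
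\end{Lemma}

\begin{proof}
It suffices that $\rho|u|\,|u\cdot n|/d$ be integrable near the boundary. This is clear in the second case. In the other two, its integral in space is at most $C\|\rho\|_{L^3}\|u\|_{L^6}\|u/d\|_{L^2}$ and $\|\rho u\cdot n\|_{L^2}\|u/d\|_{L^2}$ respectively.
\end{proof}

Here is our first main result.

\begin{Theorem}\label{ThKato}
Let $\gamma>\frac32$ and $c>0$. For each $\eps$, let $(\rho,u)=(\rho^\eps,u^\eps)$ be a finite energy weak solution of \eqref{NS}, and assume that
\begin{equation}\label{cvInit}
\|\rho(0)-\rho^E(0)\|_{L^\gamma(\Omega)}+\int_\Omega\big(\rho|u-u^E|^2\big)(0)\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}
Then there is a constant $C$ such that, for $\eps$ small enough,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}\E(t)\leq C\Big(\E(0)+\sqrt{D_\eps}+\F_\eps+\eps^{\frac1{12}}\Big).
\end{equation}
If $\gamma\geq3$, or more generally if $\F_\eps\to0$, the following are equivalent:
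\begin{enumerate}
\item[(i)] the convergence \eqref{cv} holds;
\item[(ii)] $\eps\int_0^T\int_\Omega|\nabla u|^2\to0$;
\item[(iii)] $\eps\int_0^T\int_{\Gamma_{c\eps}}|\nabla u|^2\to0$.
\end{enumerate}
\end{Theorem}

By Lemma \ref{flux}, Theorem \ref{ThKato} contains Sueur's theorem for every $\gamma>\frac32$. In \eqref{SueurCond} it is enough that the last term tend to zero and that one of the other two be finite for each $\eps$. The equivalence also applies to all solutions with bounded density, however fast the bound grows as $\eps\to0$.

\subsection{Solutions obtained with an artificial pressure}

The last step of the existence proof in \cite{FNP}, see also \cite[Chapter 7]{NS}, is a limit at fixed $\eps$ in which an artificial pressure is removed. When the initial data are regularized so that their energies converge, it yields a solution of the following kind.

\begin{Definition}\label{approx}
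A finite energy weak solution $(\rho,u)$ is approximable if there are $\beta\geq3$, numbers $\lambda_k\downarrow0$, and finite energy weak solutions $(\rho_k,u_k)$ for the pressure $p_k=\rho_k^\gamma+\lambda_k\rho_k^\beta$, whose energy $E_k$ contains the additional term $\frac{\lambda_k}{\beta-1}\int_\Omega\rho_k^\beta$, such that
\begin{enumerate}
\item $E_k(0)\to E(0)$;
\item $\rho_k(t)\rightharpoonup\rho(t)$ and $(\rho_ku_k)(t)\rightharpoonup(\rho u)(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$;
\item $u_k\rightharpoonup u$ in $L^2(0,T;H^1_0)$;
\item $\rho_ku_k\otimes u_k\rightharpoonup\rho u\otimes u$ and $p_k\rightharpoonup\rho^\gamma$ in $L^1((0,T)\times\Omega)$.
\end{enumerate}
Given such a sequence, we set $\widetilde D_\eps=\liminf_k\eps\int_0^T\int_{\Gamma_{c\eps}}|\nabla u_k|^2$.
\end{Definition}

Our second main result needs no assumption on $\F_\eps$.

\begin{Theorem}\label{ThApprox}
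Let $\gamma>\frac32$ and $c>0$. Let $(\rho^\eps,u^\eps)$ be approximable solutions which satisfy \eqref{cvInit}. Then, for $\eps$ small enough,
\[
\sup_{t\in[0,T]}\E(t)\leq C\Big(\E(0)+\sqrt{\widetilde D_\eps}+\eps^{\frac1{12}}\Big),
\]
and the following are equivalent:
\begin{enumerate}
\item[(i)] the convergence \eqref{cv} holds;
\item[(ii)] $E(0)-E(T)\to0$;
\item[(iii)] $\widetilde D_\eps\to0$.
\end{enumerate}
\end{Theorem}

One case remains open. For $\frac32<\gamma<3$ we do not know whether $D_\eps\to0$ implies \eqref{cv} for arbitrary finite energy weak solutions. By \eqref{rate}, a counterexample would require a solution with $\F_\eps>0$ at some fixed viscosity.

\section{Proof of Theorem \ref{ThKato}}

We first reduce the theorem to a bound on the wall force. We then prove a local estimate of the kinetic energy, construct the corrector and bound the wall force.

\subsection{Relative energy inequality}

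We repeat the computation of \cite{FJN}, keeping the wall term as in \cite{BN}. We have
\[
\E=E-\int_\Omega\rho u\cdot u^E+\int_\Omega\rho\Big(\frac12|u^E|^2-H'(\rho^E)\Big)+\int_\Omega(\rho^E)^\gamma .
\]
We use the energy inequality for the first term, \eqref{defM} for the second and the continuity equation for the third. The Euler equations give
\begin{gather*}
(\partial_t+u^E\cdot\nabla)u^E=-\nabla H'(\rho^E),\qquad(\partial_t+u^E\cdot\nabla)H'(\rho^E)=-\gamma(\rho^E)^{\gamma-1}\div u^E,\\
\frac{d}{dt}\int_\Omega(\rho^E)^\gamma=(1-\gamma)\int_\Omega(\rho^E)^\gamma\div u^E .
\end{gather*}
We obtain
\begin{multline*}
\E(\tau)\leq\E(0)-\M_\tau(u^E)+\eps\int_0^\tau\!\!\int_\Omega\bS(\nabla u):\nabla u^E\\
-\int_0^\tau\!\!\int_\Omega\Big(\rho(u-u^E)\otimes(u-u^E):\nabla u^E+(\gamma-1)H(\rho|\rho^E)\div u^E\Big).
\end{multline*}
By \eqref{cvInit} the initial energies are bounded for small $\eps$. Therefore, by \eqref{diss},
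\begin{equation}\label{relative}
\E(\tau)\leq\E(0)+|\M_\tau(u^E)|+C\sqrt\eps+C\int_0^\tau\E .
\end{equation}

The main work is the next proposition. It uses only a lower bound on the pressure, which will be useful in Section \ref{SecApprox}.

\begin{Proposition}\label{force}
Let $(\rho,u)$ satisfy the first three items of Definition \ref{Wsol}, the pressure being any integrable function $p\geq\rho^\gamma$. Assume that
\begin{equation}\label{ap}
\operatorname*{ess\,sup}_{t}\int_\Omega(\rho^\gamma+\rho|u|^2)+\int_0^T\!\!\int_\Omega(p+\eps|\nabla u|^2)\leq\overline E .
\end{equation}
Let $U\in C^1([0,T]\times\overline\Omega;\R^3)$ be tangent to $\partial\Omega$. Then, for $\eps\leq\eps_0(\Omega,T)$ and all $\tau\in[0,T]$,
\begin{equation}\label{forceEst}
|\M_\tau(U)|\leq C\|U\|_{C^1}\Big(\sqrt{D_\eps}+\F_\eps+\eps^{\frac1{12}}+\int_0^\tau\!\!\int_{\Gamma_{c\eps}}(p+\rho|u|^2)\Big),
\end{equation}
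where $C$ depends only on $\Omega,T,c,\gamma,\mu,\eta$ and $\overline E$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{ThKato} from Proposition \ref{force}]
The function $\rho^\gamma+\rho|u|^2$ is at most a constant times the sum of $1$ and the integrand of $\E$. Hence
\begin{equation}\label{layerE}
\int_{\Gamma_{c\eps}}(\rho^\gamma+\rho|u|^2)\leq C(\eps+\E).
\end{equation}
Now \eqref{rate} follows from \eqref{relative}, \eqref{forceEst}, \eqref{layerE} and Gronwall's lemma. It shows that (iii) implies (i) when $\F_\eps\to0$, and $\F_\eps=0$ for $\gamma\geq3$ by Lemma \ref{flux}.

If (i) holds, then $E(0)$ and $E(T)$ both tend to the conserved energy of the Euler solution, and \eqref{diss} gives (ii). Clearly (ii) implies (iii).
\end{proof}

\subsection{A local bound on the kinetic energy}

In this subsection the viscosity is $1$, $B_s$ is the ball of radius $s$ centered at the origin, and $Q_s=(-s,s)\times B_s$. Constants depend only on $\gamma,\mu,\eta$.

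\begin{Proposition}\label{local}
Let $\kappa\geq1$ and let $J$ be a closed interval of length at least $1$. Let $\rho\geq0$, $u$ and $p\geq\kappa\rho^\gamma$ be functions on $Q_8$ which vanish for $t\notin J$, and let $f$ be a vector measure. Assume that
\[
D_0:=\int_{Q_8}(|u|^2+|\nabla u|^2)+|f|(Q_8)\quad\text{and}\quad X:=1+D_0+\int_{Q_8}(p+\rho|u|^2)
\]
are finite. Assume that the continuity equation holds in the part of $Q_8$ where $t$ is interior to $J$, and that
\[
\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p=\div\bS(\nabla u)+f\quad\text{in }Q_8 .
\]
Then
\begin{equation}\label{localEst}
\int_{Q_1}\rho(|u|+|u|^2)\leq C\kappa^{-\frac1{3\gamma}}\big(\sqrt{D_0}+D_0\big)X^{\frac67}.
\end{equation}
\end{Proposition}

It will be essential that the exponent of $X$ is less than $1$.

\begin{proof}
We may assume that $D_0>0$ and that $J$ meets $(-1,1)$. Then $I=J\cap(-2,2)$ has length at least $1$. Note that $\int_{Q_8}(\rho+\rho|u|)\leq CX$.

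\medskip
\noindent\emph{Step 1. Two estimates of the time-integrated flux.}
Take $\zeta\in C_c^\infty(Q_8)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $Q_4$, and set
\[
A(x)=\int\zeta\,(\rho u\otimes u+p\Id)\,dt,\qquad q(x)=\int\zeta\,p\,dt .
\]
Then $A\geq q\Id\geq0$. We write $\fa(S)=\int_S\tr A$ and $\fq(S)=\int_Sq$. Testing the momentum equation with $\zeta Y$, where $Y=Y(x)$ is a smooth vector field, we get
\begin{equation}\label{divA}
\Big|\int A:\nabla Y\,dx\Big|\leq CX\big(\|Y\|_{L^\infty(B_8)}+\|\nabla Y\|_{L^2(B_8)}\big).
\end{equation}

Let $\ell>0$ and $\langle x\rangle=(\ell^2+|x|^2)^{1/2}$. The field $Y=\nabla\langle x-x_0\rangle$ satisfies $|Y|\leq1$, $|\nabla Y|\leq C/|x-x_0|$ and $\nabla Y\geq\ell^2\langle x-x_0\rangle^{-3}\Id$. So \eqref{divA} gives
\begin{equation}\label{first}
\fa(B(x_0,\ell))\leq CX\ell\qquad\text{for all }x_0\in\R^3,\ \ell>0 .
\end{equation}
We claim that for $\ell\leq1$, with $L=1+\log(1/\ell)$,
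\begin{equation}\label{second}
\iint_{|x-x'|\leq4\ell}\tr A(x)\,q(x')\,dx\,dx'\leq CX^2\ell^2L .
\end{equation}

Let $\varphi=\log\langle x\rangle$ and $M=\nabla^2\varphi$. The eigenvalues $h_i$ of $M(x)$ are $\langle x\rangle^{-2}$, twice, and $\langle x\rangle^{-2}-2|x|^2\langle x\rangle^{-4}$. Thus $h_i+h_j\geq2\ell^2\langle x\rangle^{-4}$ for $i\neq j$. For symmetric matrices $A$ and $A'$ consider
\[
\mathcal Q(A,A',M)=(\tr A')\,A:M+(\tr A)\,A':M-2\tr(AA'M).
\]
In an orthonormal basis which diagonalizes $M$,
\[
\mathcal Q=\sum_{i<j}(h_i+h_j)\big(A_{ii}A'_{jj}+A_{jj}A'_{ii}-2A_{ij}A'_{ij}\big).
\]
The last factor is nonnegative when $A,A'\geq0$, and it is linear in $A'$. So it is at least $q'(A_{ii}+A_{jj})$ when $A\geq0$ and $A'\geq q'\Id\geq0$. Consequently
\begin{equation}\label{Qpos}
\mathcal Q\big(A(x),A(x'),M(x-x')\big)\geq\frac{4\ell^2}{\langle x-x'\rangle^4}\,\tr A(x)\,q(x').
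\end{equation}
Since $M$ is even, the integral of the left-hand side over $(x,x')$ equals $2\int A:\nabla Y$, where
\[
Y(x)=\int\big(\tr A(x')\Id-A(x')\big)\nabla\varphi(x-x')\,dx'.
\]
For $x\in B_8$ we have
\[
|Y(x)|\leq C\sum_ss^{-1}\fa(B(x,s)),\qquad|\nabla Y(x)|\leq C\sum_ss^{-2}\fa(B(x,s)),
\]
where $s$ runs over the at most $CL$ numbers $2^j\ell\leq32$, $j\geq0$. By \eqref{first},
\[
\int\fa(B(x,s))^2dx\leq CXs\int\fa(B(x,s))\,dx\leq CX^2s^4 .
\]
Hence $\|Y\|_{L^\infty(B_8)}+\|\nabla Y\|_{L^2(B_8)}\leq CXL$, and \eqref{second} follows from \eqref{divA} and \eqref{Qpos}.

\medskip
\noindent\emph{Step 2. Few balls ever contain a large mass.}
For $\ell=2^{-j}$, $j\geq0$, let $\mathcal B_\ell$ be the family of balls of radius $\ell$ centered at the points of $\frac\ell2\mathbb Z^3\cap B_2$. The doubled balls $2B$ lie in $B_4$ and have bounded overlap. For $B\in\mathcal B_\ell$ choose $0\leq\chi_B\leq1$ supported in $2B$, equal to $1$ on $B$, with $|\nabla\chi_B|\leq C/\ell$. Set $m_B(t)=\int\rho\chi_B^2\,dx$. By the continuity equation $m_B$ is absolutely continuous on $I$, and H\"older's inequality gives
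\[
|m_B'|\leq\frac C\ell\,m_B^{1/2}\Big(\int_{2B}\rho|u|^2\Big)^{1/2},\qquad
m_B^\gamma\leq C\kappa^{-1}\ell^{3\gamma-3}\int_{2B}p .
\]
It follows that
\[
\Big|\frac d{dt}m_B^{\frac{\gamma+1}2}\Big|\leq C\kappa^{-\frac12}\ell^{\frac{3\gamma-5}2}\Big(\int_{2B}p\Big)^{1/2}\Big(\int_{2B}\rho|u|^2\Big)^{1/2}.
\]
We integrate over $I$ and use the Cauchy-Schwarz inequality and \eqref{second}:
\[
\sum_{B\in\mathcal B_\ell}\Big(\osc_Im_B^{\frac{\gamma+1}2}\Big)^2\leq C\kappa^{-1}\ell^{3\gamma-5}\sum_{B\in\mathcal B_\ell}\fq(2B)\,\fa(2B)\leq C\kappa^{-1}\ell^{3\gamma-3}X^2L .
\]
Since $|I|\geq1$, we also have $\sum_{B\in\mathcal B_\ell}\inf_Im_B^\gamma\leq C\kappa^{-1}\ell^{3\gamma-3}X$.

Let $\sigma=\frac{2\gamma-3}{2\gamma+2}>0$ and let $\Lambda>0$ be a parameter. We call $B\in\mathcal B_\ell$ heavy if $\sup_Im_B>\Lambda\ell^{1+\sigma}$. For a heavy ball, either $\inf_Im_B\geq\frac12\Lambda\ell^{1+\sigma}$, or the squared oscillation above is at least $C^{-1}(\Lambda\ell^{1+\sigma})^{\gamma+1}$. We have $3\gamma-2-(1+\sigma)(\gamma+1)=\gamma-\frac32$. So the number $n_\ell$ of heavy balls in $\mathcal B_\ell$ satisfies
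\[
\ell\,n_\ell\leq C\kappa^{-1}\ell^{\gamma-\frac32}L\,\big(X\Lambda^{-\gamma}+X^2\Lambda^{-\gamma-1}\big).
\]
This is summable over $\ell$ because $\gamma>\frac32$. Let $\mathcal H$ be the union of all heavy balls. By \eqref{first},
\begin{equation}\label{heavy}
\int_{-1}^1\!\int_{B_1\cap\mathcal H}\rho|u|^2\leq CX\sum_\ell\ell\,n_\ell\leq C\kappa^{-1}\big(X^2\Lambda^{-\gamma}+X^3\Lambda^{-\gamma-1}\big).
\end{equation}

\medskip
\noindent\emph{Step 3. The kinetic energy outside the heavy balls.}
For almost every $t\in I$, the function $\varrho=\rho(t)1_{B_1\setminus\mathcal H}$ satisfies
\begin{equation}\label{Morrey}
\int_{B(x,s)}\varrho\leq C\Lambda s^{1+\sigma}\qquad\text{for all }x\in\R^3,\ s>0 .
\end{equation}
Indeed, let $s\leq\frac14$ and let $x_1\in B(x,s)\cap B_1\setminus\mathcal H$. Take $\ell=2^{-j}\in[4s,8s)$ and a ball of $\mathcal B_\ell$ whose center is within $\ell/2$ of $x_1$. This ball contains $B(x,s)$, and it is not heavy since it contains $x_1$. Larger $s$ are handled by covering $B_1$.

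We deduce a classical trace inequality, see \cite{Adams}. Let $v$ be the product of $u(t)$ and a cut-off which is supported in $B_2$ and equals $1$ on $B_1$. From $|v(x)|\leq C\int|\nabla v(x')|\,|x-x'|^{-2}dx'$ and the Cauchy-Schwarz inequality,
\[
|v(x)|^2\leq C\int|\nabla v(x')|^2\,|x-x'|^{-1-\frac\sigma2}\,dx'\qquad\text{for a.e. }x\in B_1 .
\]
By \eqref{Morrey}, $\int\varrho(x)|x-x'|^{-1-\frac\sigma2}dx\leq C\Lambda$. Hence $\int\varrho|u(t)|^2\leq C\Lambda\|u(t)\|_{H^1(B_2)}^2$. Together with \eqref{heavy}, this gives
\[
\int_{Q_1}\rho|u|^2\leq C\Lambda D_0+C\kappa^{-1}\big(X^2\Lambda^{-\gamma}+X^3\Lambda^{-\gamma-1}\big).
\]
We take for $\Lambda$ the larger of $(X^2/(\kappa D_0))^{\frac1{\gamma+1}}$ and $(X^3/(\kappa D_0))^{\frac1{\gamma+2}}$, and get
\begin{equation}\label{kin}
\int_{Q_1}\rho|u|^2\leq CD_0^{\frac\gamma{\gamma+1}}\Big(\frac{X^2}\kappa\Big)^{\frac1{\gamma+1}}+CD_0^{\frac{\gamma+1}{\gamma+2}}\Big(\frac{X^3}\kappa\Big)^{\frac1{\gamma+2}}.
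\end{equation}

\medskip
\noindent\emph{Step 4. The momentum.}
By the continuity equation, $\sup_I\int_{B_1}\rho\leq C\int_{Q_2}(\rho+\rho|u|)\leq CX$. So, with norms taken on $B_1$,
\[
\|\rho\|_{L^{6/5}}^2\leq\|\rho\|_{L^1}\|\rho\|_{L^{3/2}}\leq CX\|\rho\|_{L^\gamma}.
\]
The embedding $H^1\subset L^6$ then gives
\begin{equation}\label{mom}
\int_{Q_1}\rho|u|\leq C\sqrt{D_0}\,X^{\frac12}\Big(\frac X\kappa\Big)^{\frac1{2\gamma}}.
\end{equation}
In \eqref{kin} and \eqref{mom}, the exponents of $D_0$ lie in $[\frac12,1]$, those of $X$ are at most $\frac67$, and those of $1/\kappa$ are at least $\frac1{3\gamma}$. This proves \eqref{localEst}.
\end{proof}

\subsection{A corrector adapted to the solution}\label{SecG}

We now work under the assumptions of Proposition \ref{force}. We may assume that $c\leq1$, that $\eps\leq\min(1,T)$, and that $d$ is smooth with $n=-\nabla d$ on a fixed neighbourhood of the boundary containing $\Gamma_\eps$.

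We extend $\rho$, $u$ and $p$ by zero for $t\notin[0,T]$. The momentum equation then holds on $\R\times\Omega$ with the source
\[
f=\delta_{t=0}\otimes(\rho u)(0)-\delta_{t=T}\otimes(\rho u)(T).
\]
Let $\nu$ be the restriction to $\R\times\Gamma_{c\eps}$ of the measure $\eps(|\nabla u|^2+|u|^2/d^2)\,dt\,dx+|f|$, and let $\cD$ be its total mass. By \eqref{ap}, $\rho u$ is bounded in $L^{\frac{2\gamma}{\gamma+1}}(\Omega)$, and $\frac{\gamma-1}{2\gamma}>\frac16$. So H\"older's and Hardy's inequalities give
\begin{equation}\label{cD}
\sup_t\int_{\Gamma_{c\eps}}|\rho u|\leq C\eps^{\frac16},\qquad\cD\leq C\big(D_\eps+\eps^{\frac16}\big)\leq C .
\end{equation}

We shall average against the weight
\[
\omega(\theta,w)=(1+\theta^2)^{-\frac12}(1-|w|^2)_+,\qquad(\theta,w)\in\R\times\R^3 .
\]
It satisfies $|\partial_\theta\omega|\leq\omega/2$, $0\leq-\theta\partial_\theta\omega\leq\omega$ and $|\nabla_w\omega|\leq2$. Let $b=c\eps/4$. For $z=(t,x)\in\R\times\Gamma_{2b}$ we set
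\[
r=\frac{d(x)}2,\qquad y=\frac{d(x)}\eps\leq1,\qquad\omega_z(t',x')=\omega\Big(\frac{t'-t}r,\frac{x'-x}r\Big),
\]
and
\begin{align*}
\sP(z)&=\frac1{\eps r^3}\int\omega_z^{100}\,p,&\sK(z)&=\frac1{\eps r^3}\int\omega_z^{99}\,\rho(|u|+|u|^2),\\
\sD(z)&=\frac1{\eps r^2}\int\omega_z^4\,d\nu,&\sD^+(z)&=\frac1{\eps r^2}\int\omega_z^3\,d\nu .
\end{align*}
These quantities are finite, and $\sD\leq\sD^+$. Finally we set
\[
G=y^\delta(\sP+\sD),\qquad\delta=\frac1{63},\qquad g=1-e^{-G}.
\]
The function $G$ is $C^1$ on $\R\times\Gamma_{2b}$. Its properties are gathered in the following statement.

\begin{Proposition}\label{PropG}
On $\R\times\Gamma_{2b}$ we have
\begin{gather}
\sK\leq C\sqrt\sD\,(1+G)^7,\label{KD}\\
d\,|\partial_tG|\leq CG,\qquad d\,\nabla G=G_1\nabla d+R,\label{gradG}
\end{gather}
where
\begin{equation}\label{G1R}
0\leq G_1\leq CG,\qquad|R|\leq Cy^\delta\big(\sqrt\sD\,(1+G)^7+\sD^+\big).
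\end{equation}
\end{Proposition}

\begin{proof}
Fix $z$. For $j\geq0$ let $s=2^{-j}r/100$. The set $\{2^{-j-1}<\omega_z\leq2^{-j}\}$ lies in $\{|t'-t|<2^{j+1}r,\ |x'-x|<r\}$. It can therefore be covered by at most $C2^{5j}$ cylinders $z_1+sQ_1$ centered at points $z_1$ of this set. By the Lipschitz bounds on $\omega$, we have $\omega_z>2^{-j-2}$ on $z_1+sQ_8$.

In the variable $(z'-z_1)/s$, the functions $\frac s\eps\rho$, $u$ and $\frac s\eps p$ satisfy the assumptions of Proposition \ref{local} with $\kappa=(\eps/s)^{\gamma-1}\geq y^{1-\gamma}$. The rescaled source has mass $(\eps s^2)^{-1}|f|(z_1+sQ_8)$. Since $d\leq3r$ on this cylinder, we find
\begin{gather*}
D_0\leq C\,\frac{2^{2j}}{\eps s^2}\,\nu(z_1+sQ_8)\leq C2^{8j}\sD,\qquad X\leq C2^{103j}(1+\sD+\sP+\sK),\\
\kappa^{-\frac1{3\gamma}}\leq y^{\frac{\gamma-1}{3\gamma}}\leq y^{\frac19}.
\end{gather*}
The contribution to $\sK$ of the part of the set covered by this cylinder is at most $2^{-99j}(s/r)^3$ times the left-hand side of \eqref{localEst}. As $5-99-3+8+\frac67\cdot103<0$, we can sum over the cylinders and over $j$. We get
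\[
\sK\leq\vartheta\,(V+\sK)^{\frac67},\qquad\text{where }V=1+\sD+\sP,\quad\vartheta=Cy^{\frac19}(\sqrt\sD+\sD).
\]
If $\sK\leq V$, this gives $\sK\leq2\vartheta V$. Otherwise it gives $\sK\leq(2\vartheta)^7\leq C\vartheta V^6$, because $\vartheta\leq CV$. In both cases
\[
\sK\leq Cy^{\frac19}\sqrt\sD\,V^7=C\sqrt\sD\,(y^\delta V)^7,
\]
and \eqref{KD} follows.

The bound on $\partial_tG$ comes from $|\partial_\theta\omega|\leq\omega/2$. Direct differentiation also gives $d\,|\nabla\sD|\leq C\sD^+$. To differentiate $\sP$, write $\sP=\Pi(t,x,d(x)/2)$, where $\Pi(t,x,r)$ is given by the same formula with $r$ an independent variable. Then $d\,\nabla\sP=2r\nabla_x\Pi+r\partial_r\Pi\,\nabla d$. With $(\theta,w)=(z'-z)/r$, we have
\begin{align*}
r\partial_{x_i}\Pi&=-\frac1{\eps r^3}\int p\,\div_w(\omega^{100}e_i),\\
r\partial_r\Pi&=\frac1{\eps r^3}\int p\,\big(-\theta\partial_\theta\omega^{100}\big)-\frac1{\eps r^3}\int p\,\div_w(\omega^{100}w).
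\end{align*}
We call $\sP_1$ the first term in the second line, so that $0\leq\sP_1\leq100\,\sP$.

The two other integrals have the form $(\eps r^2)^{-1}\int p\div\phi$, where $\phi$ is an admissible test function with $|\phi|\leq\omega_z^{100}$ and $|\nabla_{t',x'}\phi|\leq C\omega_z^{99}/r$. By the momentum equation, they are at most
\[
C\sK+\frac C{r^3}\int\omega_z^{99}|\nabla u|+\frac1{\eps r^2}\int\omega_z^{100}\,d|f|\leq C\big(\sK+\sqrt\sD+\sD\big)
\]
in absolute value. With \eqref{KD}, this proves \eqref{gradG} and \eqref{G1R} for $G_1=\delta G+y^\delta\sP_1$.
\end{proof}

Let $\xi$ be a smooth nonincreasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We write $\xi_h=\xi(d/h)$, and $\xi_h'$ for its derivative with respect to $d$. For $0<h<b/2$, our corrector is $v_hU$, where
\begin{equation}\label{corrector}
v_h=\xi_b\,e^{-G}+\xi_h\,g .
\end{equation}
The function $v_h$ is $C^1$ and takes values in $[0,1]$. It equals $1$ for $d\leq h/2$ and $0$ for $d\geq b$. The parameter $h$ will tend to zero at fixed $\eps$.

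\subsection{Core of the proof of Proposition \ref{force}}

We partition $\R\times\Omega$ into half-open dyadic cubes $W\subset\R^4$, of side $\ell_W$, such that
\[
d/C\leq\operatorname{diam}W\leq d/10\quad\text{on }W .
\]
Such a partition is obtained by subdividing a Whitney decomposition. We set
\[
e_W=\eps\ell_W^2,\qquad\sP_W=\frac1{\eps\ell_W^3}\int_Wp,\qquad\sD_W=\frac{\nu(W)}{e_W}.
\]
For $0<h\leq b$, let $\Sigma_h=[0,T]\times\{h/2\leq d\leq b\}$ and let $\cW(h)$ be the family of cubes which meet $\Sigma_h$. These cubes lie in $\R\times\Gamma_{2b}$. Since $e_W$ is comparable to $\int_W\eps d^{-2}$,
\begin{equation}\label{count}
\sum_{W\in\cW(h)}e_W\leq\frac{C\eps}h .
\end{equation}

We shall compare the averages of Section \ref{SecG} with averages over cubes, in both directions. First, if $W\subset\R\times\Gamma_{2b}$ and $z\in W$, then $\omega_z\geq\frac12$ on $W$. So, for every $z\in W$,
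\begin{equation}\label{down}
\int_W\frac pd\leq Ce_W\sP(z),\quad\int_W\frac{\rho(|u|+|u|^2)}d\leq Ce_W\sK(z),\quad\int_W\frac{\eps|\nabla u|}d\leq Ce_W\sqrt{\sD(z)} .
\end{equation}

Second, for $W\subset\R\times\Gamma_{2b}$ and any $W'$, let $k_{WW'}=\sup\{\omega_z(z')^3:z\in W,\ z'\in W'\}$. If $k_{WW'}\neq0$, then $\ell_W$ and $\ell_{W'}$ are comparable, the spatial projections of the two cubes are within $C\ell_W$ of each other, and $k_{WW'}\leq C(1+\dist(W,W')/\ell_W)^{-3}$. Hence
\begin{gather}
\sum_{W'}k_{WW'}\leq C,\qquad\sum_Wk_{WW'}\leq C,\label{Schur}\\
\sup_W\sP\leq C\sum_{W'}k_{WW'}\sP_{W'},\qquad\sup_W\sD^+\leq C\sum_{W'}k_{WW'}\sD_{W'} .\label{up}
\end{gather}
In particular,
\begin{equation}\label{sumD}
\sum_{W\in\cW(h)}e_W\sup_W\sD^+\leq C\sum_{W'}\nu(W')=C\cD .
\end{equation}

The size of the region where $G$ is not small is measured by
\[
N(h)=\sum_{W\in\cW(h)}e_W\sup_Wg^2 .
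\]
Let $1_b$ be the indicator function of $\{d\geq b/2\}$. The error terms below will be bounded by
\[
\mathcal R(h)=\int_{\Sigma_h}\Big(\rho(|u|+|u|^2)\,e^{-G}(1_b+G+|R|)+p\,e^{-G}|R|+\eps|\nabla u|\,(1_b+g+e^{-G}|R|)\Big)\frac{dt\,dx}d .
\]

\begin{Lemma}\label{errors}
For $0<h\leq b$ we have $\mathcal R(h)\leq C\sqrt{\cD\,(1+N(h))}$.
\end{Lemma}

\begin{proof}
By \eqref{down}, the contribution of a cube $W\in\cW(h)$ is at most
\[
Ce_W\sup_W\Big(\sK e^{-G}(1_b+G)+\sqrt\sD\,(1_b+g)+(\sP+\sK+\sqrt\sD)\,e^{-G}|R|\Big).
\]
For each fixed $m$ we have $e^{-G}(1+G)^m\leq C$ and $e^{-G}(1+G)^mG\leq Cg$. So, by \eqref{KD}, the first two terms are at most $C(1_b+g)\sqrt\sD$. By \eqref{KD} and \eqref{G1R}, the third is at most
\[
Ce^{-G}(1+G)^{14}\big(G+y^\delta\sqrt\sD\big)\big(\sqrt\sD+\sD^+\big)\leq C\big(g\sqrt\sD+\sD^+\big),
\]
where we used $y^\delta\sP\leq G$, $y^\delta\sqrt\sD\leq\sqrt G$ and $y^\delta\sD\leq\sD^+$.

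We now sum over $W$, using the Cauchy-Schwarz inequality, \eqref{sumD}, and \eqref{count} with $h=b$ for the term $1_b$. This gives $\mathcal R(h)\leq C\sqrt{\cD(1+N(h))}+C\cD$. We conclude by \eqref{cD}.
\end{proof}

The next lemma is where the sign of $G_1$ is used.

\begin{Lemma}\label{Nbound}
We have $N(h)\leq C$ for all $0<h<b$.
\end{Lemma}

\begin{proof}
Let $0<h<b/8$ and
\[
F=1-\xi_b+\xi_b(1-\xi_h)\,y^\delta g .
\]
This $C^1$ function takes values in $[0,1]$. It vanishes for $d\leq h/2$ and equals $1$ for $d\geq b$. Its derivatives are supported in $\{h/2\leq d\leq b\}$, where by \eqref{gradG}
\[
|\partial_tF|\leq\frac{Ce^{-G}G}d,\qquad\nabla F=\alpha\nabla d+\xi_b(1-\xi_h)\,y^\delta e^{-G}\frac Rd,
\]
with
\[
\alpha=-\xi_b'\big(1-(1-\xi_h)y^\delta g\big)-\xi_b\,\xi_h'\,y^\delta g+\xi_b(1-\xi_h)\,y^\delta\,\frac{\delta g+e^{-G}G_1}d .
\]
The three terms of $\alpha$ are nonnegative. Moreover $\alpha\leq C(1_b+g)/d$, and
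\begin{equation}\label{alphaLow}
\alpha\geq\frac{\delta\,y^\delta g}d\quad\text{where }h\leq d\leq b/2 .
\end{equation}

We write $\M_T(-Fn)=0$. In the convective and pressure terms, the part $\alpha\nabla d$ of $\nabla F$ produces $\int\alpha\,(p+\rho(u\cdot n)^2)$. The terms in which $F$ is not differentiated are bounded by \eqref{ap}. All remaining terms are bounded by $C\mathcal R(h)$. Hence, by Lemma \ref{errors} and \eqref{cD},
\begin{equation}\label{normal}
\int_{\Sigma_h}\alpha\,p\leq C+C\sqrt{N(h)} .
\end{equation}

Next we bound $N(8h)$ by the left-hand side. By \eqref{count}, the cubes of $\cW(8h)$ which meet $\{d\geq b/4\}$ contribute at most $C$. Let $W$ be one of the other cubes of $\cW(8h)$. Every $W'$ with $k_{WW'}\neq0$ then lies in $\{h\leq d\leq b/2\}$.

The function $\Phi(s)=s^2/(1+s)$ is convex and increasing on $[0,\infty)$. It satisfies $\Phi(\lambda s)\leq\lambda^2\Phi(s)$ for $\lambda\geq1$, $\Phi(s)\leq s\min(1,s)$ and $g^2\leq2\Phi(G)$. Let $y_{W'}=\ell_{W'}/\eps$. By \eqref{Schur}, \eqref{up} and Jensen's inequality,
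\[
\sup_Wg^2\leq C\sum_{W'}k_{WW'}\Big(\Phi(y_{W'}^\delta\sP_{W'})+\sD_{W'}\Big).
\]
On such a cube $W'$ we have $y_{W'}^\delta\sP_{W'}\leq CG$ by \eqref{down}, and so $\min(1,y_{W'}^\delta\sP_{W'})\leq Cg$. With \eqref{alphaLow}, this yields
\[
e_{W'}\Phi(y_{W'}^\delta\sP_{W'})\leq C\int_{W'}\frac{y^\delta g\,p}d\leq C\int_{W'}\alpha\,p .
\]
We multiply the previous inequality by $e_W$ and sum over $W$. By \eqref{Schur} and \eqref{normal},
\[
N(8h)\leq C+C\cD+C\int_{\Sigma_h}\alpha\,p\leq C+C\sqrt{N(h)} .
\]
Thus $N(h)\leq C_1+\frac1{16}N(h/8)$ for all $0<h<b$. By iteration and \eqref{count},
\[
N(h)\leq2C_1+16^{-j}N(8^{-j}h)\leq2C_1+C\,2^{-j}\eps/h ,
\]
and we let $j\to\infty$.
\end{proof}

We can now prove \eqref{forceEst}. We may assume that $\|U\|_{C^1}\leq1$. Let $0<h<b/2$. Since $(1-v_h)U$ is an admissible test function,
\[
\M_\tau(U)=\M_\tau(v_hU).
\]
By \eqref{ap} and \eqref{cD}, the terms of $\M_\tau(v_hU)$ in which $v_h$ is not differentiated are at most
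\[
C\eps^{\frac16}+C\int_0^\tau\!\!\int_{\Gamma_{c\eps}}(p+\rho|u|^2).
\]
The remaining terms are, up to sign,
\[
\int_0^\tau\!\!\int_\Omega\Big(\rho\,(u\cdot U)(\partial_tv_h+u\cdot\nabla v_h)+p\,U\cdot\nabla v_h-\eps\,U\cdot\bS(\nabla u)\nabla v_h\Big).
\]
The integrand is supported in $\Sigma_h$. There, by \eqref{corrector} and \eqref{gradG},
\[
|\partial_tv_h|\leq\frac{Ce^{-G}G}d,\qquad\nabla v_h=(\xi_h'\,g+\alpha_1)\nabla d-(\xi_b-\xi_h)\,e^{-G}\frac Rd,
\]
with
\[
|\alpha_1|\leq\frac{Ce^{-G}(1_b+G)}d\leq\frac{C(1_b+g)}d,\qquad|\xi_h'|\leq\frac Cd .
\]
We treat the three terms in turn.
\begin{itemize}
\item The viscous term is at most $C\mathcal R(h)$.
\item Since $U$ is tangent to the boundary, $|U\cdot\nabla d|\leq Cd$. So the pressure term is at most $C\mathcal R(h)+C\int_0^\tau\int_{\Gamma_{c\eps}}p$.
\item The inertial term is at most $C\mathcal R(h)$, apart from the contribution of $\xi_h'\,g$. The latter is at most $Ch^{-1}\int_0^T\int_{\Gamma_h}\rho|u|\,|u\cdot n|$.
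\end{itemize}
By Lemmas \ref{errors} and \ref{Nbound} and by \eqref{cD},
\[
\mathcal R(h)\leq C\sqrt\cD\leq C\big(\sqrt{D_\eps}+\eps^{\frac1{12}}\big)
\]
uniformly in $h$. Letting $h\to0$ along a sequence which realizes $\F_\eps$, we obtain \eqref{forceEst}. This completes the proof of Proposition \ref{force}, and hence of Theorem \ref{ThKato}. \qed

\section{Proof of Theorem \ref{ThApprox}}\label{SecApprox}

We apply Proposition \ref{force} before the artificial pressure is removed.

Fix a small $\eps$ and let $(\rho_k,u_k,p_k)$ be as in Definition \ref{approx}. We have $p_k\geq\rho_k^\gamma$. For large $k$, \eqref{ap} holds with a constant independent of $k$ and $\eps$, by the energy inequality and the convergence of $E_k(0)$ and of $\iint p_k$. Moreover $\rho_k\in L^\infty(0,T;L^\beta)$ with $\beta\geq3$, so the flux $\F_\eps$ of $(\rho_k,u_k)$ vanishes by Lemma \ref{flux}.

We write \eqref{forceEst} for $(\rho_k,u_k,p_k)$ and $U=u^E$, and let $k\to\infty$ along a subsequence which realizes $\widetilde D_\eps$. Every term of \eqref{defM}, and the last term of \eqref{forceEst}, passes to the limit by Definition \ref{approx}. Therefore
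\[
|\M_\tau(u^E)|\leq C\Big(\sqrt{\widetilde D_\eps}+\eps^{\frac1{12}}+\int_0^\tau\!\!\int_{\Gamma_{c\eps}}(\rho^\gamma+\rho|u|^2)\Big).
\]
Together with \eqref{relative}, \eqref{layerE} and Gronwall's lemma, this gives the estimate of Theorem \ref{ThApprox}. In particular (iii) implies (i).

As before, (i) implies (ii), because the Euler solution conserves its energy. Finally, the energy is convex in $(\rho,\rho u)$, so $E(T)\leq\liminf_kE_k(T)$. Applying \eqref{diss} to $(\rho_k,u_k)$, we get
\[
\mu\widetilde D_\eps\leq\limsup_k\big(E_k(0)-E_k(T)\big)\leq E(0)-E(T).
\]
Hence (ii) implies (iii). \qed

\end{document}
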